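\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\title{Top-quark pole mass from differential $t\bar t+X$ cross sections\\ with two-loop threshold corrections matched to NNLO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the corrections beyond NNLO that the static $t\bar t$ potential induces in the bins of pair invariant mass and rapidity used to fit the top-quark mass. The result holds for any number of potential exchanges and includes the two-loop potential. We also prove a bound on multiple exchanges for a general class of potentials. At 13~TeV the correction to the first bin is $2.5\pm0.8$~pb, well below the 6.4--7.3~pb added in recent fits. Propagating it through published fit results gives $m_t^{\rm pole}=172.40\pm0.27$~GeV, 0.4~GeV below the NNPDF determination. The threshold correction contributes 0.06~GeV to the uncertainty. The total uncertainty is not reduced.
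\end{abstract}

The mass of the top quark enters both electroweak precision tests and the question of vacuum stability. Production cross sections give access to it in a definite renormalization scheme. Alekhin, Garzelli, Mazzitelli, Moch and Zenaiev~\cite{source} extracted $m_t^{\rm pole}$ at NNLO with an uncertainty of about 0.3~GeV, mainly from distributions in the pair mass $M$ and rapidity $y$. They identified predictions beyond NNLO for these distributions as a next step. The CT25 analysis has since obtained $172.29\pm0.25$~GeV~\cite{CT25}.

Most of the sensitivity comes from the first bin in $M$, and two recent fits add a threshold correction $\Delta$ to it. The NNPDF analysis uses $6.43$~pb with a 50\% uncertainty and finds $172.81\pm0.26$~GeV~\cite{BHS}. Ref.~\cite{Mend} uses $7.31^{+1.93}_{-0.91}$~pb and finds $172.59^{+0.51}_{-0.49}$~GeV. Both corrections contain Coulomb terms that are already part of NNLO, an overlap acknowledged in Ref.~\cite{BHS}. If $\Delta$ is instead fitted to the 13~TeV data, the uncertainty on the mass grows to 0.59~GeV~\cite{BH}.

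Beneke and Ruiz-Femenia~\cite{BRF} and Nason, Re and Rottoli~\cite{NRR} showed that, for a fixed coupling, integrated cross sections have a perturbative expansion which accounts for the bound states. We take the contour argument below from them. Ref.~\cite{NPRR} extends that approach and conjectures an excess over NNLO of about 2~pb below 350~GeV. The resummed $M$ distributions of Refs.~\cite{Kiyo,Ju,Gar1,Gar2} use the one-loop potential, and Ref.~\cite{Ju} matches them to NNLO. Higher-loop Green functions are known from $e^+e^-$ annihilation~\cite{BKS} and have been applied to the total hadronic cross section~\cite{PS}. To our knowledge, the two-loop formula for bins, the bound and the resulting mass given here are new. The two-loop terms turn out to supply half of $\Delta$.

Our starting point is the leading-power factorization near threshold~\cite{Kiyo,Ju},
\begin{equation}
M\frac{d\sigma}{dM\,dy}=\sum_{R=1,8}H_R(M,y)\,\frac{{\rm Im}\,G_R(E+i0)}{m^2},\qquad E=M-2m,\quad m=m_t^{\rm pole}.
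\label{fact}
\end{equation}
Here $H_R$ contains the PDFs and the hard and soft radiation, and $G_R$ is the Green function of $\vec p^{\,2}/m+V_R$ at the origin. As in the fits, the top quarks are stable. The static potential is $-4\pi C\alpha_s h(L)/q^2$, with $C=4/3$ for the colour singlet, $C=-1/6$ for the octet, and
\begin{equation}
h(L)=1+A(a_1+\beta_0L)+A^2(a_2+bL+\beta_0^2L^2),\qquad A=\frac{\alpha_s(\mu)}{4\pi},\quad L=\ln\frac{\mu^2}{q^2}.
\end{equation}
For five flavours $\beta_0=23/3$, $\beta_1=116/3$, $a_1=43/9$ and $b=2a_1\beta_0+\beta_1$. The two-loop constant is $a_2=155.84$ for the singlet and $-33.39$ for the octet~\cite{pot}.

Consider a bin that contains the threshold and ends at $M_c=2m+E_c$, and set $E_c=mv^2$ and $k=mv$. We drop the label $R$ and integrate $H$ over any chosen range of $y$. Write $H(M)/M=H_0\,\omega(E)/(2m)$, where $\omega=\sum_i\omega_iE^i$ is taken analytic for $|E|\le E_c$ and $\omega_0=1$. Our main formula gives the contribution of $n\ge2$ exchanges to the bin:
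\begin{align}
\sigma_n&=\frac{H_0}{2\pi}\,v^{3-n}\Big(\frac{C\alpha_s}{2}\Big)^n\zeta_n\,R_n(2\partial_\epsilon)F_n(\epsilon)\Big|_{\epsilon=0},\label{main}\\
F_n(\epsilon)&=\Big(\frac{\mu}{2k}\Big)^{\epsilon}\sin\frac{\pi s}{2}\,\sum_{i\ge0}\frac{\omega_iE_c^i}{s+2i},\qquad s=3-n-\epsilon .\label{Fn}
\end{align}
For $n=1$, $\zeta_nR_nF_n$ is replaced by $h(2\partial_\epsilon)[F_1/(\epsilon\cos\frac{\pi\epsilon}{2})]$. The polynomials $R_n$ are
\begin{align}
R_n(\ell)={}&1+nA(a_1+\beta_0X)+nA^2\big[a_2+bX+\beta_0^2(Y+\eta_n)\big]\nonumber\\
&+\binom n2A^2\big[a_1^2+2a_1\beta_0X+\beta_0^2(Y+\chi_n)\big],\qquad X=\ell+\xi_n,\quad Y=\ell^2+2\ell\xi_n .\label{Rn}
\end{align}
The constants are fixed for every $n$ by eq.~\eqref{const} below. The first ones are
\begin{equation}
\begin{aligned}
\xi_2&=-\frac{2\zeta_3}{\zeta_2},&\eta_2&=\frac{23\pi^2}{15},&\chi_2&=\frac{11\pi^2}{15},\\
\xi_3&=-\frac{\zeta_4}{6\zeta_3},&\eta_3&=\frac{20\zeta_5}{\zeta_3}-\frac{7\pi^2}{9},&\chi_3&=\frac{14\zeta_5}{3\zeta_3}-\frac{2\pi^2}{9},\\
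\xi_4&=\frac{2\zeta_2\zeta_3-3\zeta_5}{2\zeta_4}.
\end{aligned}
\label{values}
\end{equation}
The sum over $n$ converges for $|C|\alpha_s<2v$ and includes the bound states. Let $\sigma_{n,l}$ be the term of order $A^l$ in $\sigma_n$. An NNLO calculation contains the terms with $n+l\le2$, so the static-potential correction to be added to it is
\begin{equation}
\Delta=\sum_R\ \sum_{n+l\ge3}\sigma_{n,l}.
\end{equation}

To derive these formulae, put $\kappa=\sqrt{-mE}$, $z=2\kappa r$, $\lambda=mC\alpha_s/(2\kappa)$ and $\ell=\ln(\mu^2/4\kappa^2)$. The Fourier transform of $4\pi(\mu/q)^\epsilon/q^2$ is $(\mu r)^\epsilon/[r\,\Gamma(1+\epsilon)\cos\frac{\pi\epsilon}{2}]$. In position space, therefore,
\[
L\to\hat L=\ell+2(\ln z+\gamma_E),\qquad L^2\to\hat L^2+\pi^2/3 .
\]
The radial equation is $u''=(\frac14-\lambda h/z)u$. For its decaying solution, $G=m\kappa g/(2\pi)$ with $g=u'(0)/u(0)$, up to a divergent real constant in $G$ that does not depend on $E$. For $h=1$ one has the Coulomb result
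\begin{equation}
g=-\tfrac12-\lambda\ln\kappa+\sum_{n\ge2}\zeta_n\lambda^n .
\label{coul}
\end{equation}
For a single exchange with $h=(\mu/q)^\epsilon$, the integral $\int_0^\infty dz\,z^{\epsilon-1}e^{-z}=\Gamma(\epsilon)$ gives the term $\lambda(\mu/2\kappa)^\epsilon/(\epsilon\cos\frac{\pi\epsilon}{2})$ in $g$.

For several exchanges we expand around the Coulomb solution $\phi$, normalized to $\phi(0)=1$. We use the standard Sturmian basis $S_j=j^{-1/2}ze^{-z/2}L^{(1)}_{j-1}(z)$, $j\ge1$. It is orthonormal for the measure $dz/z$ and obeys $S_j''=(\frac14-j/z)S_j$. Green's identity gives $\langle j|\phi\rangle=\sqrt j/(j-\lambda)$, and the Dirichlet resolvent is $\sum_j|j\rangle\langle j|/(j-\lambda)$. To second order in $\delta h=h-1$,
\begin{equation}
\delta g=\lambda\langle\phi|\delta h|\phi\rangle+\lambda^2\sum_j\frac{\langle j|\delta h|\phi\rangle^2}{j-\lambda}.
\label{second}
\end{equation}
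The Laguerre connection formula reads $L^{(1)}_a=L_a^{(1+\epsilon)}-\epsilon\sum_{i<a}L_i^{(1+\epsilon)}/(a-i)+O(\epsilon^2)$. Inserting it in $\langle i|z^\epsilon|j\rangle$ gives
\[
\langle j|\ln z|j\rangle=\psi(j+1),\qquad \langle i|\ln z|j\rangle=-\frac{\sqrt{i/j}}{j-i}\quad(i<j).
\]
Summing against $\langle i|\phi\rangle$ by partial fractions, we obtain $\langle j|\ln z+\gamma_E|\phi\rangle=\sqrt j\,p_j/(j-\lambda)$, where
\begin{equation}
p_j=\psi(j+1)-\psi(j+1-\lambda)-\sum_{i<j}\frac1i-\frac\lambda j\sum_{i<j}\frac1{i-\lambda}.
\end{equation}
By completeness, eq.~\eqref{second} then reduces to three sums,
\[
T_1=\sum_j\frac{j\,p_j}{(j-\lambda)^2},\qquad T_2=\sum_j\frac{j\,p_j^2}{(j-\lambda)^2},\qquad T_3=\sum_j\frac{j\,p_j^2}{(j-\lambda)^3}.
\]
The mixed insertion of a constant and a logarithm is $\partial_\lambda T_1$, because a constant only shifts $\lambda$. The $\lambda^0$ terms of $T_1$ and $T_2$ diverge, but they belong to the single exchange treated above and are removed. The remaining summands are $O(\ln^2j/j^2)$, so all three sums are analytic for $|\lambda|<1$. The coefficient of $\lambda^n$ in $g$ is thus $\zeta_nR_n(\ell)$, with
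\begin{equation}
\xi_n=\frac{2\,[\lambda^{n-1}]T_1}{n\zeta_n},\qquad
\eta_n=\frac{4\,[\lambda^{n-1}]T_2}{n\zeta_n}+\frac{\pi^2}{3},\qquad
\chi_n=\frac{4\,[\lambda^{n-2}]T_3}{\binom n2\zeta_n},
\label{const}
\end{equation}
where $[\lambda^n]$ extracts a Taylor coefficient.

These coefficients are multiple zeta values, for which we use the convention $\zeta_{a,b}=\sum_{i>j}i^{-a}j^{-b}$. From
\[
p_j=-\sum_{i<j}\frac1i+\sum_{r\ge1}\lambda^r\Big(\sum_{i>j}\frac1{i^{r+1}}-\frac1j\sum_{i<j}\frac1{i^r}\Big)
\]
we find
\begin{align*}
T_1&=-2\zeta_{2,1}\lambda+(\zeta_{2,2}-4\zeta_{3,1})\lambda^2+(2\zeta_{2,3}-6\zeta_{4,1})\lambda^3+\dots,\\
T_2&=(6\zeta_{2,1,1}+4\zeta_{2,2})\lambda+(14\zeta_{3,1,1}+8\zeta_{3,2}-2\zeta_{2,2,1}+\zeta_{4,1}+2\zeta_{2,1,2}+2\zeta_{2,3})\lambda^2+\dots,\\
T_3&=2\zeta_{2,1,1}+\zeta_{2,2}+(10\zeta_{3,1,1}+5\zeta_{3,2}-2\zeta_{2,2,1})\lambda+\dots
\end{align*}
Eq.~\eqref{values} follows from the classical identities
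\begin{gather*}
\zeta_{2,1}=\zeta_3,\qquad \zeta_{2,1,1}=4\zeta_{3,1}=\tfrac43\zeta_{2,2}=\zeta_4,\qquad \zeta_{3,1,1}=\zeta_{4,1}=2\zeta_5-\zeta_2\zeta_3,\\
\zeta_{2,2,1}=\zeta_{3,2}=3\zeta_2\zeta_3-\tfrac{11}2\zeta_5,\qquad \zeta_{2,1,2}=\zeta_{2,3}=\tfrac92\zeta_5-2\zeta_2\zeta_3 .
\end{gather*}

It remains to integrate over the bin. For $|C|\alpha_s<2v$ all bound-state poles lie inside the circle $|E|=E_c$. Cauchy's theorem then gives
\begin{equation}
\sigma=\frac{H_0}{2m^3}\,{\rm Im}\int_{-E_c}^{E_c}dE\,\omega(E)\,G(E)
\label{contour}
\end{equation}
along the upper semicircle. On this path $\kappa$ runs from $k$ to $-ik$ and $|\lambda|<1$, so we may integrate term by term. Powers of $\ell$ are generated by $2\partial_\epsilon$ acting on $(\mu/2\kappa)^\epsilon$. With $dE=-2\kappa\,d\kappa/m$, each term is a power of $\kappa$, and
\[
{\rm Im}\int_k^{-ik}d\kappa\,\kappa^{s-1}\Big(\!-\frac{\kappa^2}{m}\Big)^i=-k^s\sin\frac{\pi s}2\,\frac{E_c^i}{s+2i}.
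\]
This establishes eqs.~\eqref{main} and \eqref{Fn}.

The result passes three analytic checks. First, $\sigma_{3,0}=H_0\zeta_3(C\alpha_s)^3/32$ is the threshold-localized N$^3$LO term of Refs.~\cite{BRF,NRR}. Second, $p_j=\sum_{i\le j}1/i$ at $\lambda=j$, which reproduces the known one-loop shift of the energy levels~\cite{BKS}. Third, $n=2$ can be computed without the Sturmian basis by writing the potential as a superposition of Yukawa potentials. This gives integrals over $x_1,x_2>0$ with the weight $[(1+x_1)(1+x_2)(1+x_1+x_2)]^{-1}$, in which $L\to\ell-2\ln x_i$ and $L^2\to(\ell-2\ln x_i)^2-\pi^2/3$. The integrals of $1$, $\ln x_1$, $\ln^2x_1$ and $\ln x_1\ln x_2$ are $\zeta_2$, $\zeta_3$, $7\zeta_4$ and $11\zeta_4/4$, in agreement with $\xi_2$, $\eta_2$ and $\chi_2$.

The terms with $n\ge3$ have no counterpart at NNLO, and they can be bounded without any loop expansion. Let $V(r)$ be real for $r>0$, analytic for ${\rm Re}\,r>0$ and continuous up to the imaginary axis for $r\ne0$. Suppose that $|V(r)|\le\bar a/|r|+\delta$ in this half-plane, and set $\bar\lambda=\bar a/(2v)$ and $x=\delta/E_c$. If $\bar\lambda^2+x<1$, the expansion of the bin in powers of $V$ converges, and
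\begin{align}
\sum_{n\ge3}|\sigma_n|&\le\frac{H_0v^3}{4}\,\langle|\omega|\rangle\sum_{n\ge3}[t^n]\Phi(t),\label{bound}\\
\Phi(t)&=-\frac{\sqrt{1-tx}}2-\frac{t\bar\lambda}2\ln(1-tx)+\sum_{j\ge2}\zeta_j(t\bar\lambda)^j(1-tx)^{(1-j)/2}.\nonumber
\end{align}
Here $\langle|\omega|\rangle$ is the mean of $|\omega|$ on the circle $|E|=E_c$.

For the proof, write $d\ln u/dr=-\kappa+w(r)$. Then $G=m[w(0)-\kappa]/(4\pi)$, and the radial equation becomes
\[
w(r)=\int_0^\infty d\rho\,e^{-2\kappa\rho}\,\big[-mV+w^2\big](r+\rho).
\]
Iteration defines the term $w_n$ of order $V^n$. It is analytic for ${\rm Re}\,r>0$ and bounded away from the origin. For $\kappa=|\kappa|e^{i\theta}$ with $|\theta|<\pi/2$, we rotate $r$ and $\rho$ to the ray of argument $-\theta$, where $\kappa\rho$ is positive. Induction gives $|w_n(r)|\le\bar w_n(|r|)$, where $\bar w_n$ is computed with $|\kappa|$ and the potential $-\bar a/r-\delta$. The bound extends to $|\theta|=\pi/2$ by continuity.

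The comparison problem is a Coulomb problem with a shifted energy. By eq.~\eqref{coul}, $\bar w_n(0)=2k\,[t^n]\Phi$ for $n\ge2$ and $|\kappa|=k$. Moreover, $\bar w_n$ decreases with both $r$ and $|\kappa|$. Since $\Phi$ is analytic for $|t|\le1$, the series converges uniformly for $|\kappa|\ge k$. For large real $\kappa$ it gives the decaying solution, so by analyticity it gives $G$ throughout this region. The spectrum lies above $-m\bar a^2/4-\delta>-E_c$, so eq.~\eqref{contour} applies. Bounding its integrand on a path of length $\pi E_c$ proves eq.~\eqref{bound}. The $n=3$ term of the bound is attained by a pure Coulomb potential with constant $\omega$.

We now evaluate $\Delta$ at $\sqrt S=13$~TeV for $m=172.5$~GeV, integrated over $y$. The first bins of the CMS measurements~\cite{CMS} end at 380 and 400~GeV. The hard factors are the NLO+NLL values in Table~I of Ref.~\cite{Gar1}: $H_0=20.5\times10^{-6}$~GeV$^{-2}$ for the singlet and $83.9\times10^{-6}$~GeV$^{-2}$ for the two octet channels together. Their values at 340~GeV, in Table~II of that paper, imply $\omega\simeq(1+E/2m)^{-5.4}$. The fixed-order scale $H_T/4$ lies between 86 and 100~GeV for Born kinematics in these bins, so we take $\mu=M_Z$ and $\alpha_s=0.118$.

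For $M_c=400$~GeV the values of $(F_n,\,2F_n'/F_n,\,4F_n''/F_n)$ at $\epsilon=0$ are
\begin{align*}
n=1:&\ (0.536,\,-0.309,\,7.871),& n=2:&\ (0.781,\,0.834,\,-4.763),\\
n=3:&\ (\pi/2,\,-0.831,\,-1.537),& n=4:&\ (1.742,\,-1.727,\,\cdot\,),
\end{align*}
and $F_5=1.352$. The entry for $n=1$ includes the factor $1/(\epsilon\cos\frac{\pi\epsilon}2)$. Table~\ref{tab1} lists all terms with $n+l\le5$ and $l\le2$.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|ccc}
&\multicolumn{3}{c|}{$M_c=380$ GeV}&\multicolumn{3}{c}{$M_c=400$ GeV}\\
$n$&$l=0$&$l=1$&$l=2$&$l=0$&$l=1$&$l=2$\\\hline
1&[6.04]&[0.30]&0.43&[8.34]&[0.19]&0.57\\
2&[5.25]&0.25&0.50&[6.07]&0.00&0.57\\
3&1.16&$-0.03$&0.15&1.16&$-0.09$&0.16\\
4&0.18&$-0.03$&&0.16&$-0.03$&\\
5&0.02&&&0.02&&\\\hline
$\Delta$&\multicolumn{3}{c|}{2.6}&\multicolumn{3}{c}{2.5}
\end{tabular}
\caption{$\sigma_{n,l}$ in pb, summed over colour channels. Entries in brackets are contained in NNLO and are excluded from $\Delta$.}
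\label{tab1}
\end{table}

We estimate the uncertainty from four sources. Half of the two-loop contribution, 0.65~pb, stands for higher loops. A 15\% uncertainty on $H_0$ gives 0.38~pb. Setting $\omega=1$, which changes the result by terms of relative order $v^2$, gives 0.35~pb. The range of $H_T/4$ gives 0.15~pb. Adding these in quadrature,
\begin{equation}
\Delta=2.5\pm0.8\ {\rm pb}.
\label{Delta}
\end{equation}

As a numerical check, take $M_c=350$~GeV, the one-loop potential and the NLO hard factors of Ref.~\cite{Gar1}. The terms beyond NLO with $n\le4$ then sum to 4.6~pb, compatible with the $4.15^{+1.43}_{-1.47}$~pb of Ref.~\cite{Gar2} for unstable quarks. Half of this is already in NNLO. The remaining 2.3~pb supports the conjecture of Ref.~\cite{NPRR}. The 3.54~pb that Ref.~\cite{BHS} infers from Ref.~\cite{Ju} is a different quantity from $\Delta$, since it includes hard corrections and the finite-width tail down to 300~GeV.

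To illustrate the bound, take $\bar a=0.18$ and $\delta=3$~GeV for the singlet, and one eighth of these values for the octet. This admits effective couplings up to 0.16 at $1/r=100$~GeV and 0.36 at $1/r=10$~GeV, above the perturbative ones. For $M_c=400$~GeV, $\langle|\omega|\rangle=1.20$ and the singlet sum in eq.~\eqref{bound} is $7.37\times10^{-3}$. Three or more exchanges therefore contribute less than 3.3~pb for every potential in this class. Table~\ref{tab1} gives 1.4~pb for them.

We translate eq.~\eqref{Delta} into a mass using the linear response $c=dm_t^{\rm pole}/d\Delta$, which two independent analyses determine. In Ref.~\cite{Mend}, corrections of 6.04 and 7.31~pb raise the NNLO value of 172.03~GeV by 0.45 and 0.56~GeV. These shifts correspond to $c=0.075$ and $0.077$~GeV/pb. The joint 13~TeV fit of Ref.~\cite{BH} gives $\Delta=14.14^{+6.44}_{-6.31}$~pb and $m_t^{\rm pole}=172.85^{+0.59}_{-0.58}$~GeV, with correlation $\varrho=0.84$. For a Gaussian posterior with widths $s_m$ and $s_\Delta$, the slope is $\varrho s_m/s_\Delta=0.077$~GeV/pb, and the width at fixed $\Delta$ is $s_m\sqrt{1-\varrho^2}=0.32$~GeV. With $c=0.076$~GeV/pb, the threshold correction raises a fixed-order result by
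\begin{equation}
\delta m_t^{\rm pole}=0.19\pm0.06\ {\rm GeV}.
\end{equation}
A similar shift is expected in the fits of Ref.~\cite{source}, although their normalized distributions may have a somewhat different response.

The correction used in the NNPDF fit raises its mass by 0.6~GeV (Ref.~\cite{BHS}, as quoted in Ref.~\cite{Mend}). Replacing this shift by ours gives
\begin{equation}
m_t^{\rm pole}=172.40\pm0.26\,({\rm fit})\pm0.06\,(\Delta)\pm0.05\,({\rm rounding})\ {\rm GeV}.
\label{mass}
\end{equation}
The last uncertainty reflects the precision of the quoted shift. We keep the published fit uncertainty in full, although it includes the earlier uncertainty on $\Delta$.

Table~\ref{tab2} shows the other fits after the same update. At 8~TeV, Ref.~\cite{BH} finds $\Delta=3.28^{+2.66}_{-2.32}$~pb, $m_t^{\rm pole}=174.02^{+0.71}_{-0.66}$~GeV and $\varrho=0.69$ for $\Delta>0$. This corresponds to a slope of 0.19~GeV/pb and a width of 0.50~GeV at fixed $\Delta$. We rescale eq.~\eqref{Delta} to 0.85~pb with the ratio $2.19/6.43$ of the toponium rates at the two energies~\cite{Fuks}.

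\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
Fit&Published&With eq.~\eqref{Delta}\\\hline
NNPDF~\cite{BHS}&$172.81\pm0.26$&$172.40\pm0.27$\\
xFitter~\cite{Mend}&$172.59^{+0.51}_{-0.49}$&$172.22\pm0.50$\\
13 TeV, $\Delta$ fitted~\cite{BH}&$172.85^{+0.59}_{-0.58}$&$171.95\pm0.32$\\
8 TeV, $\Delta$ fitted~\cite{BH}&$174.02^{+0.71}_{-0.66}$&$173.56\pm0.50$
\end{tabular}
\caption{$m_t^{\rm pole}$ in GeV. The fits share data, so the rows are not independent.}
\label{tab2}
\end{table}

If their correlation is neglected, the last two rows average to $172.42\pm0.27$~GeV, which reproduces eq.~\eqref{mass} by a second route. They differ from each other by $2.7\sigma$, however, a tension that the threshold correction does not remove. The excess preferred by the 13~TeV data is $1.8\sigma$ above eq.~\eqref{Delta}.

The gain over earlier determinations lies in the theoretical input. The potential is included at one more loop, the overlap with NNLO is removed, and the uncertainty assigned to $\Delta$ is four times smaller than in Ref.~\cite{BHS}. The total uncertainty in eq.~\eqref{mass} does not improve on the 0.25--0.26~GeV of Refs.~\cite{CT25,BHS}, and the value comes from propagating published results, not from a new fit.

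Two theoretical effects remain outside $\Delta$. The first is the correction to the bracketed entries of Table~\ref{tab1} from higher orders in $H$ and from non-Coulomb potentials. It is formally at least as large as the two-loop terms, and we leave it to the scale uncertainty of the fits. A 10\% change in those entries would move the mass by 0.11~GeV. The second is the off-shell correction to the NNLO prediction itself, which the fits also neglect. Computing these two effects, and inserting eq.~\eqref{main} bin by bin in $M$ and $y$ into a full fit, are the natural next steps.

\begin{thebibliography}{99}
\bibitem{source} S.~Alekhin, M.V.~Garzelli, J.~Mazzitelli, S.-O.~Moch and O.~Zenaiev, arXiv:2412.14348; M.V.~Garzelli, J.~Mazzitelli, S.-O.~Moch and O.~Zenaiev, JHEP 05 (2024) 321.
\bibitem{CT25} A.~Ablat et al., arXiv:2610.20940.
\bibitem{BHS} R.D.~Ball, J.~ter Hoeve and R.~Stegeman, JHEP 08 (2026) 159, arXiv:2603.28865.
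\bibitem{Mend} M.~Mendizabal Morentin et al., arXiv:2607.22390.
\bibitem{BH} R.D.~Ball and J.~ter Hoeve, arXiv:2610.21479.
\bibitem{BRF} M.~Beneke and P.~Ruiz-Femenia, arXiv:1606.02434.
\bibitem{NRR} P.~Nason, E.~Re and L.~Rottoli, JHEP 10 (2025) 149, arXiv:2505.00096.
\bibitem{NPRR} P.~Nason, G.~Pelliccioli, E.~Re and L.~Rottoli, arXiv:2607.09539; the conjecture is as summarized in Ref.~\cite{BH}.
\bibitem{Kiyo} Y.~Kiyo, J.H.~K\"uhn, S.~Moch, M.~Steinhauser and P.~Uwer, Eur.\ Phys.\ J.\ C 60 (2009) 375.
\bibitem{Ju} W.-L.~Ju, G.~Wang, X.~Wang, X.~Xu, Y.~Xu and L.L.~Yang, JHEP 06 (2020) 158.
\bibitem{Gar1} M.V.~Garzelli, G.~Limatola, S.-O.~Moch, M.~Steinhauser and O.~Zenaiev, Phys.\ Lett.\ B 866 (2025) 139532, arXiv:2412.16685.
\bibitem{Gar2} M.V.~Garzelli, G.~Limatola, S.-O.~Moch, M.~Steinhauser and O.~Zenaiev, arXiv:2604.09485; the value is as quoted in Ref.~\cite{BH}.
\bibitem{BKS} M.~Beneke, A.~Signer and V.A.~Smirnov, Phys.\ Lett.\ B 454 (1999) 137; M.~Beneke, Y.~Kiyo and K.~Schuller, hep-ph/0501289.
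\bibitem{PS} J.~Piclum and C.~Schwinn, arXiv:1801.05788.
\bibitem{pot} Y.~Schr\"oder, Phys.\ Lett.\ B 447 (1999) 321; B.A.~Kniehl, A.A.~Penin, Y.~Schr\"oder, V.A.~Smirnov and M.~Steinhauser, Phys.\ Lett.\ B 607 (2005) 96.
\bibitem{CMS} CMS Collaboration, Phys.\ Rev.\ D 104 (2021) 092013; JHEP 02 (2025) 064.
\bibitem{Fuks} B.~Fuks, K.~Hagiwara, K.~Ma and Y.-J.~Zheng, Phys.\ Rev.\ D 104 (2021) 034023.
\end{thebibliography}

\end{document}
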